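# Maintaining Reeb Graphs of Arbitrary Dynamic Complexes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the augmented Reeb graph of a time-varying piecewise-linear function on a simplicial complex of any dimension and topology. We give a randomized kinetic data structure of near-linear size whose certificates fail exactly when this graph changes. On meshes of bounded degree, a failure is repaired in polylogarithmic amortized time. Earlier structures for general complexes process every swap of two function values, whether or not the graph is affected. As an application, we obtain an output-sensitive algorithm for the Reeb space of a map to the plane. We also give a deterministic structure with fewer events for contour trees in all dimensions. Finally, under the Orthogonal Vectors hypothesis, no comparable bound is possible in terms of changes to the branching structure alone.

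## 1 Introduction

The Reeb graph of a function records how the connected components of its level sets, called *contours*, appear, merge, split and vanish. It is a standard tool for analyzing terrains, shapes and simulation data. Its *augmented* version has a node for every mesh vertex, and so also records where each vertex lies. When the function varies over time, we would like to update the graph at a cost proportional to the amount by which it changes.

On a terrain this task benefits from two facts. Each contour is a curve, and the Reeb graph is a tree, so a contour can be identified by following monotone paths to a minimum and a maximum. Both facts fail in general. A contour can be an arbitrary graph, and deciding whether it splits is a dynamic connectivity problem. Moreover, the contours at different heights can have quadratic total size. In this paper we overcome both difficulties with polylogarithmic overhead.

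### 1.1 Related Work

Let n be the number of vertices, and m the number of simplices of dimension at most two. A static Reeb graph can be computed in O(m log m) time [14].

Edelsbrunner et al. [7] classified the changes in the Reeb graph of a time-varying function on three-dimensional space, and handled each in linear time. Agarwal et al. [1], whose paper is our starting point, achieved O(log n) time per event on terrains. Their events involve only adjacent vertices, or saddles on a common contour. As they explain, the earlier structure of Safa and Wang has an event for any two vertices on a common contour, and it too requires the graph to be a tree. Agarwal, Fox and Nath [2] treated orientable surfaces of genus g with a structure of size O(gn).

For arbitrary complexes, Parsa [15] announced O(d log² m) time per swap of two consecutive function values, where d bounds the size of a star. He stores a forest for every level, which takes quadratic space. He also showed that one swap can change Ω(d) arcs. Dey, Hou and Parsa [5] update the related zigzag barcode of a graph in O(√m log m) time per swap. Both approaches maintain the global order of the values. Thus two hills rising past each other can cause Θ(n²) events while the augmented Reeb graph stays fixed.

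The Reeb space [8] is the analogue of the Reeb graph for several functions. For two functions on a 3-manifold, the recent algorithm of Hristov, Hotz and Masood [11] takes O(sm log m) time, where s is the number of singular edges. It processes crossings between images of edges even when the edges meet different components of the fiber.

### 1.2 Our Results

Let d_v be the number of simplices of dimension at most two that contain the vertex v.

**Theorem 1.** *For any simplicial complex, the augmented Reeb graph can be maintained by a kinetic data structure of size O(m log⁶ m), built in O(m log⁸ m) time, with the following properties.*

1. *There is one certificate per arc. A certificate fails exactly when the directed graph changes, that is, when two vertices u and v pass each other on a common contour.*
2. *Such an event takes O(min(d_u, d_v) log⁸ m) amortized time.*
3. *Changing the trajectory of v takes O(d_v log m) time. Finding the arc that contains a given point of a given edge takes O(log³ m) time.*

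*The structure is Monte Carlo. For any constant c, and any motion that is independent of the random bits and has polynomially many events, all answers and bounds hold with probability at least 1 − m⁻ᶜ.*

By Parsa's example, the degree factor is necessary. We have not optimized the logarithms. Section 5 contains three further results.

- The Reeb space of a map to the plane, subdivided by the mesh edges, can be computed in time near-linear in the input and output sizes on meshes of bounded degree (Theorem 2).
- If the first Betti number is zero, regular vertices need to cause events only with their neighbors. On meshes of bounded degree, each event then takes deterministic O(log m) time in any dimension (Theorem 3).
- On general complexes, the work cannot be charged to changes of the branching structure alone, unless the Orthogonal Vectors hypothesis fails (Theorem 4).

Theorem 1 does count events that involve regular vertices. Whether the smaller event set of Theorem 3 can be handled in polylogarithmic time on every complex remains open.

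Our approach gives every arc its own copy of the connectivity structure of Kapron, King and Mountjoy [13]. Only differences between neighboring copies are stored, as in the fat nodes of Driscoll et al. [6]. The copies depend on their histories, so the differences can grow large, and an event may have to divide a large difference between two branches. The main new step is to keep each difference sorted along the Euler tours on *both* of its sides. Dividing a difference is then cheap. Composing two differences costs the number of their interleavings, which we bound using the gap potential of Farach and Thorup [9] (see also [12]). Confluent persistence [4] also combines versions of a structure. Here we additionally need access to a simplex by its name and a height, while the graph of versions is being rearranged.

## 2 Preliminaries

**Complexes and motion.** Let K be a finite simplicial complex and h a function that is linear on each cell. For use in Section 5.1, we also allow complexes of convex cells whose 2-cells have at most four sides. Vertex heights vary continuously. As usual, we assume that at most one pair of heights is tied at any time, that tied heights cross, and that the next crossing of two trajectories can be computed in constant time.

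**Level graphs.** Form a graph with a *node* for each edge and each 2-cell of K, and a *bond* for each incidence between an edge and a 2-cell. Nodes and bonds are called *items*. A node is *born* at the lowest vertex of its cell and *dies* at the highest. A bond is born and dies with its edge.

Between two consecutive vertex heights, the living items form a subdivision of the level set of the 2-skeleton. A slice of a convex cell has a connected 1-skeleton, so the components of this graph correspond to the contours of K.

**Schedules.** We will sometimes treat several vertices as one. A *schedule* consists of a linearly ordered set of *sites* and a graph in which each item has a birth site and a higher death site. A bond is alive only while both of its ends are. A *level* ℓ is a position between consecutive sites, or beyond all sites, and G_ℓ is the graph of items alive there.

An *arc* is a connected graph C together with a maximal range of consecutive levels at which C is a component of G_ℓ. It is directed from the site just below this range to the site just above it. It is an *up-arc* of the former and a *down-arc* of the latter. The sites and arcs form the *Reeb graph* R of the schedule. The arcs containing a given item form a directed path in R.

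A schedule is *proper* if each arc contains an item born at its lower end and an item dying at its upper end. Let deg(w) be one plus the number of items born or dying at w. In a proper schedule, at most deg(w) arcs meet w.

**Lemma 1.** *The schedule whose sites are the vertices of K is proper, and its Reeb graph is the augmented Reeb graph of h. Also, deg(v) = O(d_v).*

*Proof.* Let C be a component just below v in which nothing dies at v. If C is not a component just above v, then a bond (e, τ) born at v has an end in C. The edge e is born at v, so τ ∈ C. The convex polygon τ has v as a vertex and contains lower points, so one of its edges descends from v. That edge lies in C and dies at v, a contradiction. Lower ends are symmetric.

A component contains an item dying at v exactly when it contains an edge ending at v, that is, when its contour runs into v. Hence R is the graph produced by the usual sweep [14]. The degree bound is immediate. ∎

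## 3 Continuous Height Change

To *fuse* two consecutive sites u and v, we replace them by a single site w and discard the items that live only between them. The inverse operation *peels* v from w, either below or above the remaining site u.

**Lemma 2.** *Fusing u and v in a proper schedule gives a proper schedule. Its Reeb graph is obtained by deleting the arcs between u and v and identifying the two sites.*

*Proof.* The level graphs below and above the pair do not change. An arc passing both sites still passes w. An arc that comes from below and ends at u or v contains an item that now dies at w, so it ends at w. Arcs leaving upward are symmetric. ∎

**Lemma 3.** *Suppose that the vertices u and v swap heights.*

*(i) Fusing u and v gives the same schedule before and after the swap.*

*(ii) If no arc joins u and v before the swap, then every arc keeps its items and its ends. Consequently, an arc joins them before the swap if and only if one does afterward.*

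*Proof.* Once u and v are identified, the lowest and highest vertex of a cell do not depend on their order. This gives (i).

For (ii), u and v are not adjacent in K, since an edge uv would lie in an arc joining them. The two lowest vertices of a convex polygon are adjacent, and so are the two highest. Hence every item keeps its birth and death vertices.

Passing a site replaces its down-arcs by its up-arcs in the level graph. No arc joins u and v, so the replacements at u and v involve disjoint sets of items, and they commute. The last assertion follows by reversing time. ∎

Thus R changes exactly when the ends of an arc swap. Every such event, at any type of vertex, is one fusion followed by one peeling.

## 4 Event Handling

We first represent a single contour, and then all contours together. Next we implement fusing and peeling and bound their cost. Finally, we describe how events are detected.

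### 4.1 Representing a Contour

This subsection is a variant of the structure in [13]. We give the details because we need to combine components that have different histories.

**Tokens and tours.** Each node has one *token*. Each bond has two tokens, called *darts*, one at each end. We write δ̄ for the dart opposite to δ. Tokens have fixed integer names.

The tokens at each node are arranged in a cyclic order ρ. For a forest F, the successor of a token δ is ρ(δ̄) if δ is a dart of a bond in F, and ρ(δ) otherwise. The cycles of this permutation are the Euler *tours* of the trees of F [10].

If δ is a dart of a bond in F, then the cyclic interval (δ, δ̄] consists of the tokens on the far side of that bond. Removing the bond cuts out this interval, and adding the bond reverses the cut. In particular, the tour of a subtree is the restriction of the tour of the whole tree. A new dart is inserted directly after the token of its node.

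**Sketches.** We use the following standard tool [3, 13]. For each constant c′ there is a random F₂-linear map from sets of bonds to strings of O(log² m) words. Its decoder takes O(log² m) time and, for any fixed set, is correct with probability at least 1 − m^(−c′). Here correct means that it returns a member of the set, or reports truthfully that the set is empty.

Give each dart the sketch of its bond. The sum over a tour is then the sketch of the set of bonds leaving the tree. Let L = O(log m) be such that 2^L exceeds the number of nodes. We fix independent sketch maps S₀, …, S_{L−1} once for all contours.

**States.** A *state* of a graph G consists of forests ∅ = F₀ ⊆ F₁ ⊆ … ⊆ F_L on all its nodes, with a common ρ. Each tour is opened at some point and stored in an AVL tree whose elements are its tokens. The trees have parent pointers and subtree sizes, and those for F_i with i < L have subtree sums of S_i. Each token also stores its successor in the opened F_L-tour.

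All fields of a token together form its *record*, which has O(log³ m) words. Pointers in records are token names. A state is *valid* if it satisfies:

> (V) For each i < L, every tree of F_i that is also a tree of F_{i+1} spans a component of G.

Within a component, (V) makes the number of trees at least halve from one forest to the next, until one tree remains. So the F_L-tour contains all tokens of the component, and we call it *the tour* of the component. Validity can be checked component by component, and no pointer leaves a component. Hence any disjoint union of valid states is valid.

Until Section 4.5 we assume that all sketches are decoded correctly.

**Lemma 4.** *A valid state can be updated under insertion or deletion of a bond or an isolated node with O(log³ m) record accesses, in O(log⁶ m) worst-case time. Only the components involved in the update are accessed.*

*Proof.* Isolated nodes are trivial. To insert a bond xy, insert its darts. To delete it, remove it from all forests and delete its darts. Then run the following step for i = 0, …, L−1, and within stage i for both z ∈ {x, y}.

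Let T be the tree of F_i containing z. Compare sizes to test whether T is also a tree of F_{i+1}. If it is, decode its S_i-sketch. Suppose this returns a bond pq with p ∈ T. If p and q are connected in some forest, let F_j be the first such forest, so j ≥ i+2. Let X be the tree of F_{j−1} containing p, and remove from F_j, …, F_L the bond by which the path from p to q leaves X. Whether or not j exists, add pq to F_{i+1}, …, F_L.

The forests remain nested. In each forest, the step either preserves the node sets of the trees or merges the tree containing z with another. So a tree containing neither x nor y has the node set of a tree of the same forest before the update, and (V) still holds for it. Stage i establishes (V) at index i for the trees containing x or y. Later stages do not change F_i or F_{i+1}.

To find the bond to be removed, binary search the tour of X for the last token δ preceding q in the cyclic F_j-tour. The successor of δ there is outside X, so δ is a dart of a bond leaving X. The interval (δ, δ̄] is followed by ρ(δ), which lies in X. Hence the interval contains q, and this is the required bond. The search uses O(log m) rank queries, each with O(log m) accesses.

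Each of the 2L steps therefore uses O(log² m) accesses, including its O(L) splits and concatenations. Processing a record takes O(log³ m) time. ∎

### 4.2 Data Structure

Conceptually, every arc of R has its own valid state. We store these states through *marks*. A mark is a pair (x, w), where x is a token in an arc incident to the site w. We maintain the following invariant.

> (M) The token x is marked at w if it is born at w, dies at w, or has different records just below and just above w.

Additional marks are allowed. Besides R itself, we store three kinds of balanced trees.

**Timelines.** For each token we store its marks in the order of its path in R. Between consecutive marks we store its record, which is constant there by (M).

**Lists.** For each arc a, the list bot(a) holds the tokens of a that are marked at its lower end. The list top(a) holds those marked at its upper end. Both are sorted along the tour of a, and they support splitting and concatenation.

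A mark occurs in at most one top list and at most one bottom list, and it is cross-linked with its occurrences. It is *terminal* if it occurs only once, which means that the token is born or dies there. Each subtree of a list records whether it contains a terminal mark.

A mark does *not* store its site. We find the site in O(log m) time by climbing to the root of a list, which points to an end of an arc. Moving a sublist therefore moves all of its marks at once.

**Directories.** Each arc is filed under the root token of its tour. The arcs filed under a token lie on that token's path and are stored in path order.

This representation is symmetric under reversing the order of the sites. By Lemma 3(ii), a swap that is not an event leaves it intact.

**Lemma 5.** *Let the token x be alive at level ℓ. We can find its record there in O(log² m) time. We can* locate *it, meaning find its arc and its rank in the tour, in O(log³ m) time. We can search a list for a given rank in O(log⁴ m) time.*

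*Proof.* A timeline search examines the sites of O(log m) marks. To locate x, climb its AVL tree using O(log m) record lookups, and then search the directory of the root. A list search locates O(log m) tokens. ∎

A *gap* at w is a maximal nonempty block of consecutive tokens, all unmarked at w, in the tour of a down-arc of w.

**Lemma 6.** *Using the up-arcs of w in this definition gives the same gaps, with the same internal orders.*

*Proof.* The unmarked tokens are the same on both sides of w, and they have the same successor fields. On either side, the gaps are the maximal paths that these fields form among unmarked tokens. ∎

### 4.3 Repair Mechanisms

Whenever we rearrange lists below, we first perform all the necessary searches and retain pointers to their results. Thus Lemma 5 is applied only to a consistent structure.

**Fusing.** Let u be the site just below v. A token will be marked at the new site w if it was marked at u or v and has not been discarded. All surviving arcs keep their states, so (M) is preserved.

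Consider an arc a from u to v, and let A = bot(a) and B = top(a). Divide A ∪ B, in tour order, into *runs*. Each token of A ∩ B is a run by itself. The other runs are the maximal consecutive groups from A∖B or from B∖A. Each run is found by O(1) list searches, by looking in one list for the next token of the other. There are three cases.

(i) *A run in B∖A.* It lies in a gap at u, and no other run lies in that gap. By Lemma 6, the gap appears unchanged in a down-arc b of u, where it contains no token of top(b). Locate the first token of the run just below u, and find its position in top(b). Splice the entire run in at that position.

(ii) *A run in A∖B.* Symmetrically, splice it into the bottom list of an up-arc of v.

(iii) *A token in A ∩ B.* Delete its occurrences in A and B, and delete the record between its two marks. Merge the two marks. If no occurrence remains, the token lived only between u and v, and we delete the mark.

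Finally, delete the arcs from u to v, and redirect the arcs of one site to the other. Let d be the degree of the redirected site, which may be either one. Let k be the total number of runs. At most d arcs join u and v, so fusing takes

$$O((d+k)\log^4 m)\ \text{time.}\tag{1}$$

**Peeling.** By symmetry, suppose that w is to be replaced by a lower site v and an upper site u. We assume that the resulting schedule is proper. We are given the items born or dying at v, and we put d = deg(v). The object representing w will be reused for u.

*Step 1: compute the new level.* Start from the states just below w. Using Lemma 4, delete the bonds and then the nodes that die at v. Then insert the nodes and then the bonds born at v. Within each group, proceed in order of names. All writes go to a temporary dictionary, which is consulted before the timelines.

Let W be the set of tokens written, created or deleted, so |W| = O(d log³ m). The old components involved are the down-arcs of v. Each contains an item dying at v, by which we locate it. The resulting components are the up-arcs of v.

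*Step 2: add marks.* Mark at w every token of W that is alive below w and not yet marked there. Each such token needs one timeline insertion and two list insertions.

*Step 3: locate the pieces.* Removing W from the old tours of the down-arcs of v leaves at most 2|W| *stretches* of consecutive tokens. Successor fields outside W have not changed, so each stretch appears unchanged in one of the new tours.

The part of a top list that lies in one stretch is a *piece*. The pieces are delimited by the occurrences of W in these lists. For each nonempty piece and each surviving token of W, find its new component and its position there, using the temporary records.

*Step 4: classify the new components.* By properness, a new component C ends at u exactly when one of its tokens dies at u. A token of C dies at u exactly when it has a mark at w with no occurrence in a bottom list, or was absent from the fused schedule. Tokens of W are tested individually. A piece contains such a token exactly when it contains a terminal mark, which we test in O(log m) time.

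*Step 5: install the arcs.* Redirect the down-arcs found in Step 1 to v. Treat each new component C as follows.

(i) *C does not end at u.* By Lemma 2, C is already an up-arc of w. Locate this arc and redirect its lower end to v. It keeps its old state and its lists, and we discard the temporary state of C.

(ii) *C ends at u.* Create an arc from v to u with the temporary state. Give each x ∈ W ∩ C marks at both v and u, with its temporary record between them. If x had a mark at w, then (x, v) inherits that mark's occurrence in a top list, and (x, u) inherits its occurrence in a bottom list, where these exist. Let bot(C) consist of W ∩ C. Cut the pieces lying in C out of their old lists, and concatenate them with W ∩ C in the new tour order to form top(C).

All other arcs of w now belong to u.

**Lemma 7.** *Peeling produces a correct representation in O(d log⁷ m) time.*

*Proof.* All states are valid. All lists are sorted, because stretches keep their internal order. It remains to check (M), and that the occurrences of each mark agree on its site.

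A token dying at v belongs to W and stays in a top list at v. A token born at u stays in a bottom list at u. Every other token in an arc at w, or newly created, is alive between v and u. It then falls into one of three classes.

- *It lies in an old down-arc that now ends at u.* Its path avoids v. Its records are unchanged, and its mark at w, if any, is now at u.
- *It lies in a component of type (i).* Its path avoids u. Its records are unchanged, and its mark at w, if any, is now at v.
- *It lies in a component of type (ii).* If it is in W, it is marked at both sites. Otherwise its record in C equals its record below w, so it needs no mark at v. Its mark at w, if any, has moved with its piece to u, as (M) requires.

Step 1 takes O(d log⁶ m) time. The remaining steps use O(|W|) searches and list operations, each taking O(log⁴ m) time. ∎

### 4.4 Amortized Analysis

A single fusion can have many runs. To bound their total number, we use the potential

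$$\Phi=\#\text{marks}+\sum_{w}\ \sum_{\text{gaps } g \text{ at } w}\log_2(1+|g|).$$

**Lemma 8.** *Peeling a site of degree d increases Φ by O(d log⁴ m). A fusion with k runs decreases Φ by at least k.*

*Proof.* Consider a peeling. Each mark added in Step 2 splits at most one gap and increases Φ by O(log m). Step 5 adds at most 2|W| marks. Each gap at w becomes a gap at exactly one of u and v. The only additional gaps are the stretches in components of type (ii), which become gaps at v. The total increase is O(|W| log m).

Now consider a fusion. By Lemma 6, we may view the gaps at u and at v in the tours at the level between them. Tokens unmarked at both sites have the same successor below, between and above the sites. So the gaps at w can be viewed in these tours as well. Gaps therefore change only within the arcs from u to v.

Fix such an arc, and identify its tokens with 1, …, s. For Y ⊆ {1, …, s}, let φ(Y) be the sum of the binary logarithms of the differences between consecutive elements of Y ∪ {0, s+1}. This arc decreases Φ by

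$$|A\cap B|+\varphi(A)+\varphi(B)-\varphi(A\cup B).$$

The first term pays for the runs in A ∩ B.

Cut [0, s+1] at the elements of A ∩ B. The three φ-terms are additive over the resulting segments. Consider a segment with r runs, which alternate between A and B. Let λ₀, …, λ_r be the distances separating the left end, the successive runs, and the right end. Differences within runs cancel.

What remains of φ(A ∪ B) is Σ log₂ λ_i. What remains of φ(A) + φ(B) comes from λ₀, from λ_r, and, for each i, from one difference of the other set that jumps over the i-th run. This last difference is at least λ_{i−1} + λ_i ≥ 2√(λ_{i−1}λ_i). These terms therefore sum to at least

$$\log_2\lambda_0+\log_2\lambda_r+\sum_{i=1}^{r}\Big(1+\tfrac12\log_2\lambda_{i-1}+\tfrac12\log_2\lambda_i\Big)\ \ge\ r+\sum_{i=0}^{r}\log_2\lambda_i .$$

So the segment pays for its r runs. ∎

Start from a schedule without items, where Φ = 0. Perform any sequence of fusions and peelings whose parameters d sum to D. Since Φ ≥ 0, there are O(D log⁴ m) runs in total. By (1) and Lemma 7, the sequence takes

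$$O(D\log^8 m)\ \text{time and creates}\ O(D\log^3 m)\ \text{marks.}\tag{2}$$

### 4.5 Event Detection

We now complete the proof of Theorem 1.

**Construction.** Begin with all vertices fused into one site, so that there are no items. Peel off the vertices from bottom to top. All intermediate schedules are proper by Lemmas 1 and 2, and D = O(m).

**Certificates.** For each arc, we certify that its lower end is below its upper end. The failure times are kept in a priority queue. By Lemma 3, the failures are exactly the changes of R.

At an event for u and v, name the vertices so that d_v ≤ d_u. Fuse them, redirecting the arcs of v, and then peel v off on the other side. Both operations have parameter O(d_v), and O(d_v) certificates change. A change of trajectory affects only the certificates at the vertex concerned. Point location is given by Lemma 5.

We rebuild the structure whenever the parameters of the events since the last construction sum to at least m. Then (2) gives the amortized time bound. It also gives O(m log³ m) marks at all times, and hence size O(m log⁶ m).

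**Probability of error.** Consider an ideal execution in which every incorrect decoder answer is replaced by a correct one, say the bond with the smallest name. All its states are valid. The graph updates it performs, the arcs whose states they start from, and the choice of which states to keep all depend only on the schedules. They therefore depend only on the motion.

We claim that in every state, the forests F₀, …, F_i depend only on the motion and on S₀, …, S_{i−1}. In Lemma 4, stages i and higher do not alter these forests. In an earlier stage, whether j ≤ i is determined by F₀, …, F_i, and if so, the removed bond is determined by them too. Taking components and disjoint unions preserves the claim, so it follows by induction.

In each update, the two trees of F_i that stage i may query are thus independent of S_i. By a union bound, the ideal execution corrects some answer with probability O(L·m^(−c′)) per update. If it corrects none, it coincides with the real execution. Choosing c′ large enough proves Theorem 1. ∎

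## 5 Extensions and Applications

### 5.1 Reeb Spaces

Let f = (f₁, f₂): K → ℝ² be linear on each simplex. Its *Reeb space* is obtained by contracting every component of every fiber to a point. It is a polyhedron [8]. We assume general position: no three vertex images are collinear, no three edge images cross at a point, and all vertex images and crossings have distinct first coordinates.

In this subsection m counts the simplices of dimension at most three, and d_e counts those that contain the edge e. Call a crossing of f(e) and f(e′) *genuine* if the two preimage points on e and e′ lie in the same component of the fiber. These are exactly the crossings that occur in the Reeb space itself. Let k be the sum of min(d_e, d_{e′}) over all genuine crossings.

**Theorem 2.** *The Reeb space of f, subdivided by the images of the edges of K, can be computed with high probability in O((m+k) log⁸ m) time. If edge degrees are bounded, this is within a polylogarithmic factor of the input size plus the output size.*

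*Proof.* Sweep t upward and maintain the Reeb graph of f₂ on the slice f₁ = t. The vertices, edges and 2-cells of the slice come from the edges, triangles and tetrahedra of K. Between vertices of K, the slice is combinatorially fixed and its heights move linearly. The events are then exactly the genuine crossings.

When the sweep reaches a vertex x, the sites of the edges ending at x are consecutive. Fuse them one at a time into a site w, or create an isolated site w if there are none. A triangle or tetrahedron is present in the resulting schedule exactly when it has vertices strictly on both sides of f₁ = t. The vertices of its slice are its edges that cross t strictly, together with w if it contains x.

This description is symmetric in time. So we get the same schedule by fusing, just after t, the edges that start at x. Peel these edges off w one at a time, or delete the isolated site w if there are none. Each edge e contributes O(d_e) to D at each of its endpoints. Hence D = O(m+k), and the analysis of Section 4 applies.

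While an arc keeps its two ends, it sweeps out a possibly degenerate trapezoid. Output these O(m+k) trapezoids and the trajectories of the sites. Glue each trapezoid to the trajectories of its ends and to the next trapezoid of the same arc. Identify trajectories where they are fused or peeled.

Each trapezoid maps continuously to the Reeb space, by inverting f on any triangle in its arc. These maps agree on the glued parts, and they are bijective over each t. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. ∎

The bound of [11] can be smaller when there are few singular edges. Ours is near-linear whenever k is, regardless of the number of singular edges or of crossings in the plane.

### 5.2 Contour Trees in All Dimensions

A vertex is *regular* if its lower and upper links are both nonempty and connected, and *critical* otherwise. A regular vertex has one down-arc and one up-arc. Let T be the graph obtained from R by suppressing the regular vertices.

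The first Betti number of R is at most that of K. So if the latter is zero, T is a forest. In this case the ascent and descent trees of [1] combine with Section 3 to remove the restriction to terrains.

**Theorem 3.** *If K has first Betti number zero, T can be maintained deterministically in O(m) space. Events occur only when two adjacent vertices swap, or when two critical vertices swap on a common contour. An event for u and v takes O((d_u+d_v) log m) time.*

*Proof.* Each vertex points to one lower neighbor and one higher neighbor, where these exist. Store the two resulting forests and T as link-cut trees [16]. Keep a certificate for each edge of K and each arc of T.

Suppose that u and v swap and no certificate fails. They are not adjacent, so both keep their types. If no arc of R joins them, Lemma 3 shows that nothing changes. Otherwise one of them is regular. Suppressing it gives the fused graph both before and after the swap, so again T is unchanged.

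At an event, first insert u and v into T if they are regular. The pointers from a vertex give a monotone path through it from a minimum to a maximum. The image of this path is the unique path in T between these two nodes. A search by height along it finds the arc to subdivide.

Now contract the arc between u and v to a node w. Say that v is the lower vertex after the swap. By Lemma 3 and acyclicity, there is then exactly one arc from v to u, so it remains to distribute the arcs of w.

A down-arc of w ends at v exactly when it contains an edge zv with z below both u and v. For each such z, find the minimum reached by descending from z. The arc containing zv is the first arc on the path in T from w to this minimum. All other down-arcs end at u. The up-arcs are distributed symmetrically, using the higher neighbors of u.

Finally, recompute the types and pointers of u and v, suppress them if they are regular, and update the certificates. This takes O(d_u+d_v) tree and queue operations in all. ∎

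### 5.3 A Lower Bound

The *reduced* Reeb graph is obtained by suppressing every node that has one down-arc and one up-arc. The operation ChangeHeight(v, r) moves v continuously to height r.

The Orthogonal Vectors problem asks, for sets X, Y ⊆ {0,1}^q of size s, whether some x ∈ X and y ∈ Y are orthogonal. The Orthogonal Vectors hypothesis states that this cannot be decided in s^(2−ε) poly(q) time for any ε > 0. It follows from the Strong Exponential Time Hypothesis [17].

**Theorem 4.** *Under this hypothesis, for no ε > 0 can the reduced Reeb graph of a 2-complex be maintained with O(m^(2−ε)) preprocessing time and O(m^(1−ε)) amortized time per ChangeHeight operation and per combinatorial change. This holds even if adjacent vertices never swap.*

*Proof.* Let Y = {y₁, …, y_s}, and assume that no y_j is zero. Take disjoint edges P, P′, Q₁, …, Q_q, called *poles*, each running from height −3 to height s+3.

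To *tie* two poles over [α, β], add a new edge aa′ with h(a) = α and h(a′) = β. For each of the two poles, with lower end p and upper end p′, add the triangles pp′a′ and paa′. At every level, the slice of these two triangles is connected to their pole. The tie joins the two poles exactly at the levels in [α, β].

Add the following ties, and then perturb the heights slightly to make them distinct.

- Tie P to P′ over each component of [−2, s+2] minus the *windows* (j−¼, j+¼), for 1 ≤ j ≤ s.
- Over [j−⅔, j+⅔], tie Q_i to P′ if y_j[i] = 1, and to P otherwise. Also tie Q_i to P over [−2, ½] and over [s+½, s+2].
- Tie Q_i to P over [−1, z_i], where initially z_i = s+1.

The complex has size m = O(sq). Consider a level ℓ in [−3/2, s+3/2]. Every Q_i is joined to P or to P′, so outside the windows the level set is connected. In window j, it is connected exactly when y_j[i] = 1 and z_i ≥ ℓ for some i.

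For each x ∈ X, lower z_i to 0 for all i with x[i] = 0, and then restore these heights. No moving vertex passes one of its neighbors.

If x is orthogonal to no y_j, then all level sets in [−3/2, s+3/2] stay connected. The level graphs outside this range are fixed, so the reduced Reeb graph does not change. If x is orthogonal to y_j, then level j becomes disconnected, and the graph changes.

We stop after the first operation that causes a change. That operation causes O(m) changes, because the moving vertex has constant degree. There are O(sq) operations in all. Thus we decide the instance in O((sq)^(2−ε)) time. ∎
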